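\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ran}{Range}

\begin{document}

\title{Closed-Loop Nash Equilibria with Degenerate Noise in Hilbert Spaces:\\ The Exact Mean Field Limit}
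\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits, as $N\to\infty$, of closed-loop approximate Nash equilibria of $N$-player games whose states solve an evolution equation in a Hilbert space with degenerate additive noise. The players observe states but not controls, the control cost is quadratic, and a controllability condition is imposed. The couplings are only bounded and Lipschitz, and the horizon is arbitrary. The set of limits is not given by the mean field game (MFG) system, even for monotone couplings. It is exactly the solution set of a relaxed system. This system retains the forward equation, and it retains the first order optimality condition in the directions hidden by the noise. The Hamilton--Jacobi--Bellman (HJB) equation is replaced by a backward stochastic inequality with an explicit upper obstacle. The characterization covers random limits and the limiting costs. For a public good game we use it to compute exactly how much cooperation the noise permits.
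\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 49N80, 60H15, 91A15, 91A16.\\
\textit{Keywords:} mean field games, convergence problem, closed-loop equilibria, degenerate diffusion, stochastic evolution equations, imperfect monitoring.}

\section{Introduction}

This paper identifies the large population limit of closed-loop Nash equilibria for a class of stochastic differential games with degenerate noise. The state space is a Hilbert space $H$, so the players may control stochastic partial differential equations or delay equations. To our knowledge the result is also new for $H=\R^2$.

The states of the $N$ players evolve according to
\begin{equation}\label{eq:game}
\mathrm dX^i_t=[AX^i_t+b(X^i_t)+\Gamma\alpha^i_t]\dd t+\sigma\dd W^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
with independent noises and independent initial states of law $m_0$. Player $i$ minimizes
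\begin{equation}\label{eq:cost}
J^i=\E\Big[\int_0^T\Big(\tfrac12|\alpha^i_t|^2+F(X^i_t,\mu^N_t)\Big)\dd t+G(X^i_T,\mu^N_T)\Big].
\end{equation}
Each player watches all the states, but does not see the controls of the others. The limit that one expects is the MFG system
\begin{align}
\partial_tv+Lv-\tfrac12|\Gamma^*Dv|^2+F(x,m_t)&=0,& v(T,\cdot)&=G(\cdot,m_T),\label{HJB}\tag{HJB}\\
\partial_tm-L^*m-\operatorname{div}(\Gamma\Gamma^*Dv\,m)&=0,& m|_{t=0}&=m_0,\label{FP}\tag{FP}
\end{align}
where $L\phi=\langle Ax+b(x),D\phi\rangle+\frac12\operatorname{Tr}[\sigma\sigma^*D^2\phi]$. \'Swi\k{e}ch and Wessels \cite{SW} recently proved existence and uniqueness for systems of this kind with unbounded $A$ and degenerate $\sigma$. They assume a $C^{1,1}$ bound for the HJB equation and, for uniqueness, monotonicity. The case $\sigma=I$ had been treated in \cite{FGS26}. The $N$-player game is the motivation of \cite{SW}, but the passage to the limit is not studied there. We carry it out in the degenerate case, by which we mean
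\begin{equation}\label{eq:deg}
\Ran\Gamma\not\subset\Ran\sigma .
\end{equation}
If $\dim H=\infty$, $\Gamma=I$ and $\sigma$ is Hilbert--Schmidt, then \eqref{eq:deg} always holds, even when the noise has full support.

The limit turns out to be different from \eqref{HJB}--\eqref{FP}. We describe it here for $\Gamma=I$. Let $w$ be the value function of a single player who faces the worst costs $\sup_\mu F(\cdot,\mu)$ and $\sup_\mu G(\cdot,\mu)$. Our main result, Theorem \ref{th:main}, says that a flow $\mu$ is a limit of approximate Nash equilibria \emph{if and only if} it is the flow of laws of a process $X$ for which
\begin{equation}\label{eq:limit}
\begin{cases}
\mathrm dX_t=[AX_t+b(X_t)+\alpha_t]\dd t+\sigma\dd W_t,\\
\mathrm dY_t=-\big[\tfrac12|\alpha_t|^2+F(X_t,\mu_t)\big]\dd t-\langle\alpha_t,\sigma\dd W_t\rangle+\mathrm dM_t-\mathrm dK_t,\\
Y_T\ge G(X_T,\mu_T),\qquad Y_t\le w(t,X_t)
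\end{cases}
\end{equation}
has a solution. Here $M$ is a martingale orthogonal to $W$ and $K$ is nondecreasing. For random limits, laws are replaced by conditional laws. The limiting costs are the numbers between $\E Y_0$ and $\E w(0,X_0)$.

A smooth solution of the MFG system corresponds to $Y_t=v(t,X_t)$ and $M=K=0$. By It\^o's formula, \eqref{eq:limit} is still solved if $m$ is the flow generated by the feedback $-Dv$ and $v$ is merely a smooth function with
\[
\partial_tv+Lv-\tfrac12|Dv|^2+F(x,m_t)\le0,\qquad v(T,\cdot)\ge G(\cdot,m_T),\qquad v\le w .
\]
In this sense the HJB equation survives the limit only as an inequality.

The convergence problem goes back to the origins of the theory \cite{HMC,LL}. For open-loop equilibria it was solved in \cite{Fischer,Lacker16}, where degeneracy of the noise is harmless. For closed-loop equilibria there is the master equation method of \cite{CDLL} (see \cite{JM} for recent progress), the BSDE method of \cite{PT}, and the compactness method of Lacker \cite{Lacker20}. The last one, as extended in \cite{Djete,LLF}, is the closest predecessor of our theorem. For compact control sets it identifies the limits of closed-loop approximate equilibria with weak MFG equilibria. All these closed-loop results are finite dimensional and assume nondegenerate idiosyncratic noise. In Hilbert spaces, approximate equilibria have been built from the MFG solution in linear-quadratic models \cite{LF}.

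At the other extreme, players who can observe or infer controls can punish deviations, and one obtains folk theorems. For two players on a finite horizon see \cite{BCR,Kononenko}. For ergodic mean field games see \cite{CR} and the discussion in \cite{TZ}. Lacker and Le Flem \cite{LLF} point out that it is nondegeneracy which excludes this mechanism in their setting. Under \eqref{eq:deg} we are in general between the two extremes, since some deviations can be detected and others cannot. We are not aware of an earlier description of the limit in this regime. Repeated games with many players and noisy monitoring are studied in \cite{SugW}.

We next describe the proofs. In Section \ref{sec:nec} we show that every limit solves \eqref{eq:limit}. The obstacle $w$ appears because a player can always switch to the best response against the worst population. The stochastic integral is identified by deviations in Cameron--Martin directions. The process $K$ records control energy that is lost in the weak limit.

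Section \ref{sec:suf} contains the converse. By \eqref{eq:deg}, a player can spend any prescribed amount of energy in a short burst which hardly moves the state, and the others can verify this from the state alone. Such bursts act as fines. We keep an account for each player and charge a fine whenever the account rises above $w$. The account is designed so that all deviations, hidden ones included, are unprofitable up to a small error. Only a failure to pay triggers a collective punishment. The lotteries needed to reproduce $M$ and the randomness of $\mu$ are extracted from the noise of the other players, so no external randomization is used.

Several ideas come from elsewhere. The use of promised continuation values as state variables is due to \cite{APS,Sannikov}; see also \cite{CPT}. Enforcement through observable payments or money burning appears in \cite{GK,Levin}. The use of Girsanov's theorem for closed-loop deviations follows \cite{Lacker20}, and our compatibility condition for random flows is modeled on \cite{CDL,Lacker16}.

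Sections \ref{sec:ex} and \ref{sec:app} give consequences. Every equilibrium of every mean field game with costs between $(F,G)$ and the worst costs is a limit. Hence Lasry--Lions monotonicity does not imply convergence to the MFG solution. On the other hand the folk theorem fails too, as we show by solving a public good game exactly.

Our setting differs from that of \cite{SW} in both directions. We need neither a $C^{1,1}$ value function nor monotonicity. However, the noise is additive and not identically zero, the control cost is quadratic, and the converse uses a controllability assumption. As in \cite{Lacker20}, the theorem concerns $\varepsilon_N$-Nash equilibria in path-dependent strategies with $\varepsilon_N\to0$. We do not claim that every limit is reached by exact, Markovian or subgame perfect equilibria.

\section{Notation and Assumptions}\label{sec:not}

Let $H$, $\Lambda$, $\Xi$ be real separable Hilbert spaces, in which the states, controls and noises live. The norm of $H$ is $\|\cdot\|$, and the norms of $\Lambda$ and $\Xi$ are both written $|\cdot|$.
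\begin{itemize}
\item With $B$ as in (A1) below, $H_{-1}$ is the completion of $H$ for $\|x\|_{-1}=\|B^{1/2}x\|$. Closed balls of $H$ are compact in $H_{-1}$.
\item $\mathbf d$ is the $1$-Wasserstein distance on $\cP_1(H_{-1})$. The space of flows $\cS=C([0,T];\cP_1(H_{-1}))$ carries the uniform metric $\rho$.
\item Probability spaces are completions of Polish spaces, and filtrations are augmented in the usual way. $W$ denotes a cylindrical Wiener process in $\Xi$. A \emph{control} is a progressively measurable $\Lambda$-valued process with $\E\int_0^T|\alpha_t|^2\dd t<\infty$.
\item $Q_t=\int_0^te^{sA}\Gamma\Gamma^*e^{sA^*}\dd s$, and $\kappa=T\|F\|_\infty+\|G\|_\infty$.
\end{itemize}

\begin{assumption}\label{ass}
\begin{enumerate}[label=(A\arabic*)]
\item $A$ is densely defined and maximal dissipative. There are a compact, self-adjoint, strictly positive operator $B$ and $c_0\ge0$ such that $A^*B^{1/2}$ is bounded and $-A^*B+c_0B\ge0$.
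\item $b:H\to H$ is bounded and $\|b(x)-b(y)\|\le C\|x-y\|_{-1}$. The operator $\Gamma:\Lambda\to H$ is bounded, $\sigma:\Xi\to H$ is Hilbert--Schmidt and nonzero, and $m_0\in\cP_2(H)$.
\item $F,G:H_{-1}\times\cP_1(H_{-1})\to\R$ are bounded and Lipschitz.
\item $\Ran\Gamma\not\subset\Ran\sigma$.
\item There is an orthogonal projection $\Pi$ in $H$, continuous for $\|\cdot\|_{-1}$, such that $F(x,\mu)=F(x,\Pi_\#\mu)$, $G(x,\mu)=G(x,\Pi_\#\mu)$, and $\Pi H\subset\overline{\Ran Q_t}$ for all $t>0$.
\end{enumerate}
\end{assumption}

Condition (A1) is the one used in \cite{SW}. Replacing $\Xi$ by $(\ker\sigma)^\perp$, we assume that $\sigma$ is injective. By Douglas' lemma \cite{Douglas}, $\Ran\Gamma\subset\Ran\sigma$ holds if and only if $|\Gamma^*r|\le C|\sigma^*r|$ for some $C$ and all $r\in H$. Thus (A4) means that
\begin{equation}\label{eq:douglas}
\inf\{|\sigma^*r|:r\in H,\ |\Gamma^*r|=1\}=0 .
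\end{equation}
Condition (A5) says that the part of a player's state which affects the others is approximately controllable in arbitrarily short time.

\begin{example}
\begin{enumerate}[label=(\roman*)]
\item If $\Gamma=I$, then (A5) holds with $\Pi=I$, and (A4) holds unless $H$ is finite dimensional and $\sigma$ is onto.
\item In finite dimensions, (A5) with $\Pi=I$ is the Kalman rank condition.
\item The Dirichlet heat equation on a smooth bounded domain, with control in an open subdomain, satisfies (A5) with $\Pi=I$ by unique continuation. It satisfies (A4) because $\Gamma$ is not compact.
\item For delay equations on $H=\R^n\times L^2(-d,0;\R^n)$, lifted as in \cite[Section 7]{SW}, take $\Gamma a=(a,0)$ and $\Pi(x_0,x_1)=(x_0,0)$. Then (A5) holds if the players interact through their present states, and (A4) holds if the noise matrix has rank less than $n$.
\end{enumerate}
\end{example}

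For a control $\alpha$, the equation
\begin{equation}\label{eq:state}
\mathrm dX_t=[AX_t+b(X_t)+\Gamma\alpha_t]\dd t+\sigma\dd W_t
\end{equation}
has a unique mild solution. It has continuous paths in $H$ and is also the unique analytically weak solution \cite{DZ}. By (A1), $\|e^{tA}x\|_{-1}\le e^{c_0t}\|x\|_{-1}$, and $A$ extends to a bounded operator from $H$ to $H_{-1}$. So \eqref{eq:state} holds in integral form in $H_{-1}$, where the stochastic convolution equals $\sigma W_t+\int_0^tAe^{(t-s)A}\sigma W_s\dd s$. The maximal inequality for stochastic convolutions and Gronwall's lemma give
\begin{align}
\E\sup_t\|X_t\|^2&\le C\Big(1+\E\|X_0\|^2+\E\Big(\int_0^T|\alpha_t|\dd t\Big)^2\Big),\label{eq:E1}\\
\|X_t-X_s\|_{-1}&\le C\int_s^t(1+\|X_r\|+|\alpha_r|)\dd r+C\|\sigma W_t-\sigma W_s\|,\label{eq:E2}\\
\sup_t\|X_t-X'_t\|_{-1}&\le C\Big(\|X_0-X_0'\|_{-1}+\int_0^T|\alpha_t-\alpha'_t|\dd t+\sup_t\|\sigma W_t-\sigma W'_t\|\Big).\label{eq:E3}
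\end{align}
Here $X'$ is the solution with data $(X'_0,\alpha',W')$. An observer of $X$ can compute
\begin{equation}\label{eq:obs}
O_t:=X_t-X_0-\int_0^t[AX_s+b(X_s)]\dd s=\int_0^t\Gamma\alpha_s\dd s+\sigma W_t .
\end{equation}

With degenerate noise, \eqref{eq:game} need not be solvable for merely measurable feedbacks. We use a class which contains the bounded Lipschitz Markov feedbacks and allows arbitrary measurable reactions at finitely many times. Write $\mathbf X=(X^1,\dots,X^N)$.

\begin{definition}\label{def:nash}
A \emph{strategy} consists of a partition $0=t_0<\dots<t_n=T$ and rules
\[
\alpha_t=a_k(t,\mathbf X_t,\mathbf X_{\cdot\wedge t_k}),\qquad t\in[t_k,t_{k+1}),
\]
where $a_k$ is bounded, Borel, and Lipschitz in its second argument uniformly in the others. The partition and the bounds are arbitrary and may depend on $N$. A profile of $N$ strategies is an \emph{$\varepsilon$-Nash equilibrium} if no player can lower the cost \eqref{eq:cost} by more than $\varepsilon$ through a unilateral change of strategy.
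\end{definition}

For every profile, \eqref{eq:game} can be solved interval by interval. The solution is unique, pathwise and in law, and is adapted to the filtration $(\cF^N_t)$ generated by $(X^j_0,W^j)_{j\le N}$. By \eqref{eq:obs} and the injectivity of $\sigma$, the process $\mathbf X$ generates this filtration.

Let $\bar F(x)=\sup_\mu F(x,\mu)$ and $\bar G(x)=\sup_\mu G(x,\mu)$. Define
\begin{equation}\label{eq:w}
w(t,x)=\inf_\alpha\E\Big[\int_t^T\Big(\tfrac12|\alpha_s|^2+\bar F(X_s)\Big)\dd s+\bar G(X_T)\Big],\qquad \bar c=\int_Hw(0,x)\,m_0(\mathrm dx),
\end{equation}
where $X_t=x$ and $\alpha$ is adapted to the increments of $W$ after $t$. By \eqref{eq:E3}, bounded piecewise constant controls give the same infimum. Moreover,
\begin{equation}\label{eq:wreg}
|w|\le\kappa,\qquad|w(t,x)-w(s,y)|\le C\|x-y\|_{-1}+C(1+\|x\|)|t-s|^{1/2}.
\end{equation}
The estimate in $x$ follows from \eqref{eq:E3}. Since the problem is autonomous, changing $t$ only changes the horizon. The estimate in $t$ therefore follows from \eqref{eq:E1} and \eqref{eq:E2}, by cutting a nearly optimal control short or extending it by zero.

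To state \eqref{eq:limit} for general $\Gamma$, we introduce the closed subspace
\[
\cI=\overline{\{(\sigma^*p,-\Gamma^*p):p\in H\}}\subset\Xi\times\Lambda,\qquad\text{so that}\qquad\cI^\perp=\{(g,u):\sigma g=\Gamma u\}.
\]
The elements of $\cI^\perp$ describe the changes of control that the noise can imitate.

\begin{definition}\label{def:sus}
A pair $(\mathbf P,c)\in\cP(\cS)\times\R$ is \emph{sustainable} if there are a probability space with filtrations $(\cF^0_t)\subset(\cF_t)$, an $(\cF_t)$-Wiener process $W$, an $\cF_0$-measurable $X_0$ of law $m_0$, a control $\alpha$ with state $X$, a random flow $\mu$ of law $\mathbf P$, and a bounded adapted c\`adl\`ag process $Y$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $(X_0,W)$ is independent of $\cF^0_T$. For every $t$, the $\sigma$-field generated by $\cF_t$ and $W$ is conditionally independent of $\cF^0_T$ given $\cF^0_t$, and $\mu_t=\cL(X_t\mid\cF^0_T)$.
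\item There are a square integrable $\Xi$-valued predictable process $Z$, a square integrable martingale $M$ orthogonal to $W$, and an adapted nondecreasing process $K$, with $M_0=K_0=0$, such that $(Z_t,\alpha_t)\in\cI$ almost everywhere and
\[
Y_t=Y_0-\int_0^t\Big(\tfrac12|\alpha_s|^2+F(X_s,\mu_s)\Big)\dd s+\int_0^t\langle Z_s,\mathrm dW_s\rangle+M_t-K_t .
\]
\item $Y_T\ge G(X_T,\mu_T)$, $Y_t\le w(t,X_t)$ for all $t$, and $\E Y_0\le c\le\bar c$.
\end{enumerate}
\end{definition}

\begin{remark}
If $\cF^0_T$ is trivial, (S1) just says that $\mu_t=\cL(X_t)$. If $\Gamma=I$, the constraint $(Z,\alpha)\in\cI$ reads $Z=-\sigma^*\alpha$, and we recover \eqref{eq:limit}. If $\Gamma$ is injective and $\Ran\Gamma\cap\Ran\sigma=\{0\}$, the constraint is void. What remains is then the usual condition of folk theorems, that the expected remaining cost never exceed $w$.
\end{remark}

\section{The $N$-Player Game: Identification of the Limits}\label{sec:nec}

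In this section only (A1)--(A3) are used. Consider an $\varepsilon$-Nash equilibrium with $0<\varepsilon\le1$. Fix a player $i$ and drop the index $i$. Let $\Phi$ be the random variable inside the expectation in \eqref{eq:cost}. Let $V_t=\E[\Phi\mid\cF^N_t]$, which is a continuous martingale, and set
\begin{gather*}
Y_t=V_t-\int_0^t\Big(\tfrac12|\alpha_s|^2+F(X_s,\mu^N_s)\Big)\dd s,\qquad\tau=\inf\{t:Y_t>w(t,X_t)+\sqrt\varepsilon\}\wedge T,\\
\hat V_t=\one_{\{\tau>0\}}V_{t\wedge\tau},\qquad\hat E_t=\frac12\int_0^{t\wedge\tau}|\alpha_s|^2\dd s .
\end{gather*}
Note that $Y\ge-\kappa$ and $Y_T=G(X_T,\mu^N_T)$.

\begin{lemma}\label{lem:IR}
We have $J^i\le\bar c+\varepsilon$, $\E\int_0^T|\alpha_t|^2\dd t\le4\kappa+2$ and $\PP(\tau<T)\le\sqrt\varepsilon$. For each $k$, the $L^k$ norms of $\hat V_T$ and $\hat E_T$ are bounded in terms of $k$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\eta>0$ and $t<T$. Cover all but mass $\eta$ of the law of $X_t$ by finitely many disjoint Borel sets of $\|\cdot\|_{-1}$-diameter at most $\eta$. For one point in each set, choose a bounded piecewise constant $\eta$-optimal control in \eqref{eq:w}. By \eqref{eq:E3} it is $C\eta$-optimal on the whole set. Outside these sets use the control zero. The player can recover her own noise from \eqref{eq:obs}, so switching to this control on an event of $\cF^N_t$ defines a strategy. Since $F\le\bar F$ and $G\le\bar G$, her conditional remaining cost is then at most $w(t,X_t)$, up to an error of expectation $C\eta$, whatever the others do.

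Switching at time $0$ and letting $\eta\to0$ gives $J^i\le\bar c+\varepsilon\le\kappa+1$, and the bound on $\alpha$ follows. Next fix a finite set of times, and switch at the first of them at which $Y_t>w(t,X_t)+\sqrt\varepsilon$. Letting $\eta\to0$, the Nash property shows that such a time exists with probability at most $\sqrt\varepsilon$. Exhausting a dense set of times, we get $\PP(\tau<T)\le\sqrt\varepsilon$.

By continuity of $Y$, we have $|\hat V_t-\hat E_t|\le2\kappa+1$. As $\hat V$ is a martingale, $\E[\hat E_T-\hat E_t\mid\cF^N_t]\le4\kappa+2$. The energy inequality for continuous increasing processes \cite[Chapter VI]{DM} yields $\E\hat E_T^k\le k!\,(4\kappa+2)^k$.
\end{proof}

\begin{lemma}\label{lem:IC}
Let $(g,u)\in\cI^\perp$ and $s<t$, and let $\phi$ be $\cF^N_s$-measurable with $|\phi|\le1$. Then, with $C$ independent of $N$ and $\varepsilon$,
\[
\Big|\E\Big[\phi\Big(\hat V_T\langle g,W_t-W_s\rangle+\int_s^t\langle u,\alpha_r\rangle\dd r\Big)\Big]\Big|\le C\varepsilon^{1/4}.
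\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a real, adapted, piecewise constant process with $|\varphi|\le1$, written as a functional of $\mathbf X$. For $|\eta|\le1$, let $\zeta$ be the stochastic exponential of $\eta\int\varphi\langle g,\mathrm dW\rangle$ at time $T$. Since $\sigma g=\Gamma u$, Girsanov's theorem shows that under $\zeta\PP$ the process $\mathbf X$ solves \eqref{eq:game} with the strategy of player $i$ changed to $\alpha+\eta\varphi u$ and all other strategies unchanged. Hence
\[
\E[(\zeta-1)\Phi]+\E\Big[\zeta\int_0^T\Big(\eta\varphi_r\langle u,\alpha_r\rangle+\tfrac12\eta^2\varphi_r^2|u|^2\Big)\dd r\Big]\ge-\varepsilon .
\]
For fixed $N$, both $\Phi$ and $\alpha$ are bounded. So the inequality extends by density to all predictable $\varphi$ with $|\varphi|\le1$.

Take $\varphi=\phi\one_{(s,t]}\one_{[0,\tau]}$. Then $\zeta$ is $\cF^N_\tau$-measurable and equals $1$ on $\{\tau=0\}$, so $\E[(\zeta-1)\Phi]=\E[(\zeta-1)\hat V_T]$. Also, $\zeta-1=\eta\int_0^T\varphi\langle g,\mathrm dW\rangle+O(\eta^2)$ in $L^2$. Lemma \ref{lem:IR} and the choices $\eta=\pm\sqrt\varepsilon$ give
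\[
\Big|\E\Big[\hat V_T\int_0^T\varphi_r\langle g,\mathrm dW_r\rangle+\int_0^T\varphi_r\langle u,\alpha_r\rangle\dd r\Big]\Big|\le C\sqrt\varepsilon .
\]
Removing the factor $\one_{[0,\tau]}$ changes the left side by at most $C\,\PP(\tau<T)^{1/2}\le C\varepsilon^{1/4}$.
\end{proof}

We can now prove the first half of the characterization.

\begin{theorem}\label{th:nec}
Let (A1)--(A3) hold, and consider $\varepsilon_N$-Nash equilibria with $\varepsilon_N\to0$. Then the pairs $\big(\cL(\mu^N),\frac1N\sum_iJ^i\big)$ form a relatively compact sequence in $\cP(\cS)\times\R$, and every limit point is sustainable.
\end{theorem}

\begin{proof}
We may assume $0<\varepsilon_N\le1$.

\textbf{Step 1: Compactness.} Let $\mathbb T\subset[0,T]$ be countable and dense, with $0,T\in\mathbb T$. To player $i$ we attach
\[
\omega^i=\Big(X^i,\,W^i,\,\int_0^\cdot\alpha^i_s\dd s,\,(\hat V^i_t,\hat E^i_t)_{t\in\mathbb T}\Big)\in\Omega_1:=C([0,T];H_{-1})\times C([0,T];\R^{\mathbb N})^2\times(\R^2)^{\mathbb T}.
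\]
The second and third entries are represented by their coordinates in orthonormal bases. By Lemma \ref{lem:IR}, \eqref{eq:E1} and \eqref{eq:E2}, the laws of the $\omega^i$ are tight, uniformly in $i$ and $N$. Hence the empirical measures $\pi^N=\frac1N\sum_i\delta_{\omega^i}$ are tight.

Let $\iota$ be an independent uniform index in $\{1,\dots,N\}$. Any subsequence has a further subsequence along which $\frac1N\sum_iJ^i\to c\le\bar c$ and $(\pi^N,\omega^\iota)$ converges in law to some $(\pi,\omega)$. Then $\cL(\omega\mid\pi)=\pi$. The map sending a measure on $\Omega_1$ to the flow of its $X$-marginals is continuous into $\cS$ on each of the closed sets $\{\int\sup_t\|X_t\|^2\dd\pi\le R\}$. By \eqref{eq:E1}, $\mu^N$ therefore converges jointly with $(\pi^N,\omega^\iota)$ to $\mu_t=\cL(X_t\mid\pi)$. This proves relative compactness.

\textbf{Step 2: The limiting dynamics.} By lower semicontinuity, $\E\sup_t\|X_t\|^2<\infty$, and the third entry of $\omega$ is the primitive of a square integrable process $\alpha$. We write $\omega=(X,W,\int\alpha,(V_t,E_t)_{t\in\mathbb T})$. Let $\mathcal B_t$ be the $\sigma$-field on $\Omega_1$ generated by the entries up to time $t$. Set
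\[
\cF^0_t=\sigma(\pi(D):D\in\mathcal B_t),\qquad\cF_t=\cF^0_t\vee\omega^{-1}(\mathcal B_t).
\]
These filtrations will be augmented in Step 3.

For fixed vectors $p,g,u$, each of $\langle p,X_t\rangle$, $\langle g,W_t\rangle$ and $\int_0^t\langle u,\alpha_s\rangle\dd s$ is approximated in $L^2$, uniformly in $N$, by continuous functions of $\omega$. So these quantities may be treated as continuous when passing to the limit. In particular, the weak form of \eqref{eq:state} holds for $(X,\alpha,W)$.

Before the limit, the variables that generate $\cF_s$ are measurable for $\cF^N_s\vee\sigma(\iota)$. We test with bounded continuous functions of them, using the moment bounds of Lemma \ref{lem:IR}. It follows that $W$ is an $(\cF_t)$-Wiener process and that $(V_t)_{t\in\mathbb T}$ is a square integrable martingale. By Lemma \ref{lem:IC},
\begin{equation}\label{eq:IClim}
\E\Big[V_T\langle g,W_t-W_s\rangle+\int_s^t\langle u,\alpha_r\rangle\dd r\,\Big|\,\cF_s\Big]=0,\qquad(g,u)\in\cI^\perp,\quad s<t\text{ in }\mathbb T .
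\end{equation}

Next let $\phi$ be a bounded continuous $\mathcal B_s$-measurable function. Let $\psi$ be a bounded continuous function of the increments of $W$ after $s$, with mean zero. Given $\cF^N_s$, the variables $(\phi\psi)(\omega^i)$ are independent and centered. Thus $\E|\int\phi\psi\dd\pi^N|^2\le C/N$, and $\int\phi\psi\dd\pi=0$ almost surely. For $\psi$ with arbitrary mean, it follows that
\[
\E[(\phi\psi)(\omega)\mid\pi]=\E[\psi]\int\phi\dd\pi ,
\]
which is $\cF^0_s$-measurable. Since also $\mu_0=m_0$ by the law of large numbers, (S1) holds at the times in $\mathbb T$.

\textbf{Step 3: The backward inequality.} For $t\in\mathbb T$ put
\[
K_t=E_t-\frac12\int_0^t|\alpha_s|^2\dd s,\qquad Y_t=V_t-E_t-\int_0^tF(X_s,\mu_s)\dd s .
\]
Before the limit, $\tau=T$ with probability tending to one. Hence $-\kappa\le Y_t\le w(t,X_t)$ and $Y_T=G(X_T,\mu_T)$. By lower semicontinuity of $\int_s^t|\alpha_r|^2\dd r$, the process $K$ is nonnegative and nondecreasing. Also $\E V_T\le c$, because $\E\hat V^i_T\le J^i+\kappa\,\PP(\tau^i=0)$.

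Now augment the filtrations, and for $t<T$ replace $V_t,K_t,Y_t$ by their right limits along $\mathbb T$. The inequalities persist. Condition (S1) extends to all $t$ by backward martingale convergence. Write the Kunita--Watanabe decomposition $V=V_0+\int\langle Z,\mathrm dW\rangle+M$. Then \eqref{eq:IClim} says that $\langle Z,g\rangle+\langle\alpha,u\rangle=0$ almost everywhere. As $\cI^\perp$ is separable, $(Z,\alpha)\in\cI$ almost everywhere. This gives (S2), with $K-K_0$ in place of $K$. Finally, $\E Y_0\le\E V_0\le c\le\bar c$, which completes (S3).
\end{proof}

\section{The $N$-Player Game: Construction of Equilibria}\label{sec:suf}

Throughout this section Assumption \ref{ass} holds.

\subsection{Elementary Contracts}

We first replace a solution of (S1)--(S3) by an approximate one which is driven by Brownian motions and has continuous paths. Let $X_0\sim m_0$, $W$, and a planar Brownian motion $\beta=(\beta^0,\beta^1)$ be independent, and let $(\tilde\cF_t)$ be their filtration. The component $\beta^0$ will be common to all players, and $\beta^1$ will be individual.

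\begin{definition}
A \emph{contract} $(y,p,z)$ consists of a bounded Borel function $y\le w(0,\cdot)$ on $H$ and square integrable $(\tilde\cF_t)$-progressive processes $p$ in $H$ and $z$ in $\R^2$. Let $\bar X$ be the state with control $a=-\Gamma^*p$, let $\bar\mu_t=\cL(\bar X_t\mid\beta^0)$, and define the \emph{account}
\begin{equation}\label{eq:account}
U_t=y(X_0)-\int_0^t\Big(\tfrac12|a_s|^2+F(\bar X_s,\bar\mu_s)\Big)\dd s+\int_0^t\langle p_s,\sigma\dd W_s\rangle+\int_0^tz_s\cdot\mathrm d\beta_s .
\end{equation}
The \emph{defect} of the contract is
\begin{equation}\label{eq:defect}
\E\Big[\Big(\sup_t\big(U_t-w(t,\bar X_t)\big)^+-U_T+G(\bar X_T,\bar\mu_T)\Big)^+\Big].
\end{equation}
The contract is \emph{elementary} if $p$ and $z$ are constant on the intervals of a deterministic partition, and on each interval are bounded Lipschitz functions of $X_0$ and of finitely many earlier values of $(\sigma W,\beta)$.
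\end{definition}

\begin{lemma}\label{lem:contract}
Let $(\mathbf P,c)$ be sustainable and $\delta>0$. There is an elementary contract with $\E y(X_0)=c$ and defect at most $\delta$, such that $\cL(\bar\mu)$ is within Prokhorov distance $\delta$ of $\mathbf P$.
\end{lemma}

\begin{proof}
Elementary pairs $(p,z)$ are dense in the space of progressive processes in $L^2(\Omega\times[0,T])$. By \eqref{eq:E3} and Doob's inequality, the defect and $\cL(\bar\mu)$ are continuous for this norm. Moreover, increasing $y$ does not increase the defect. It therefore suffices to find a contract, not necessarily elementary, with $y(X_0)=\E[Y_0\mid X_0]$ and with defect and Prokhorov distance arbitrarily small. Afterwards we replace $y$ by the convex combination of $y$ and $w(0,\cdot)$ that has mean $c$.

\textbf{Step 1: A piecewise constant control.} In the notation of Definition \ref{def:sus}, write $Y=S-\Theta$ with
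\[
S_t=Y_0+M_t-K_t,\qquad\Theta_t=\int_0^t\Big(\tfrac12|\alpha_s|^2+F(X_s,\mu_s)\Big)\dd s-\int_0^t\langle Z_s,\mathrm dW_s\rangle .
\]
Since $Y$ is bounded, $\E[\int_t^T|\alpha_s|^2\dd s\mid\cF_t]$ is bounded. By the energy inequality, $\int_0^T|\alpha_s|^2\dd s$ has moments of all orders. In particular, $\sup_t|\Theta_t|$ and $\sup_t|S_t|$ are in $L^2$.

By truncation and the definition of $\cI$, there is a bounded, adapted, piecewise constant $H$-valued process $p$ such that $\sigma^*p$ is as close as we wish to $Z$ in $L^2(\Omega;L^2(0,T))$, and $a=-\Gamma^*p$ is as close as we wish to $\alpha$ in $L^4(\Omega;L^2(0,T))$. After a small delay of $p$, we may assume the following for arbitrarily fine grids $s_j=jT/n$. The process $p$ vanishes on $[0,s_1)$, and it equals an $\cF_{s_j}$-measurable variable $p_j$ on $[s_{j+1},s_{j+2})$. We put $p_{n-1}=p_n=0$.

Let $\bar X$ be the state with control $a$, and let $\bar\mu_t=\cL(\bar X_t\mid\cF^0_T)$. Define $\bar\Theta$ like $\Theta$, with $(a,\bar X,\bar\mu,\sigma^*p)$ in place of $(\alpha,X,\mu,Z)$. Set
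\begin{align*}
e={}&\sup_t|\Theta_t-\bar\Theta_t|+\sup_t|w(t,X_t)-w(t,\bar X_t)|+|G(X_T,\mu_T)-G(\bar X_T,\bar\mu_T)|\\
&+\sup_{|t-s|\le T/n}|\Theta_t+w(t,X_t)-\Theta_s-w(s,X_s)| .
\end{align*}
We have $\rho(\mu,\bar\mu)\le\E[\sup_t\|X_t-\bar X_t\|_{-1}\mid\cF^0_T]$. By \eqref{eq:E3}, choosing first $p$ and then $n$ makes $\E\rho(\mu,\bar\mu)$ and $\|e\|_{L^2}$ arbitrarily small.

\textbf{Step 2: Brownian lotteries.} Let $\gamma_j$ be a real random variable generating $\cF^0_{s_j}$ up to null sets, and let $\eta_j=(S_{s_j},p_j)$, for $0\le j\le n$. By (S1), $\gamma_0$ is independent of $(X_0,W)$, and the conditional law of $\gamma_j$ given $(X_0,W,\gamma_{<j},\eta_{<j})$ depends only on $\gamma_{<j}$. Since $W$ is an $(\cF_t)$-Wiener process, the conditional law of $\eta_j$ given $(X_0,W,\gamma_{\le j},\eta_{<j})$ depends on $W$ only through $W_{\cdot\wedge s_j}$.

We apply the randomization lemma and the transfer theorem \cite[Lemma 3.22, Theorem 6.10]{Kal}. On an extension of the space they provide a planar Brownian motion $\beta$ on $[0,s_{n+1}]$, independent of $(X_0,W)$, and Borel maps $f_j,g_j$ such that almost surely
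\begin{equation}\label{eq:lottery}
\gamma_j=f_j\big(\gamma_{<j},\beta^0_{s_{j+1}}-\beta^0_{s_j}\big),\qquad\eta_j=g_j\big(X_0,W_{\cdot\wedge s_j},\gamma_{\le j},\eta_{<j},\beta^1_{s_{j+1}}-\beta^1_{s_j}\big).
\end{equation}
Thus $\eta_j$ is $\tilde\cF_{s_{j+1}}$-measurable, and $p$ is $(\tilde\cF_t)$-adapted. Moreover, $\bar X$ is a function of $(X_0,W,\beta^1)$ and $(\gamma_j)_{j\le n}$, and the latter is a function of $\beta^0$. Hence $\cL(\bar X_t\mid\beta^0)=\cL(\bar X_t\mid\gamma_0,\dots,\gamma_n)=\bar\mu_t$. In particular, $\bar\mu$ and $\bar\Theta$ are $(\tilde\cF_t)$-adapted.

\textbf{Step 3: The account.} Define
\[
\tilde S_t=\E[S_{s_j}\mid\tilde\cF_t]\quad\text{for }t\in[s_j,s_{j+1}),\ j<n,\qquad\tilde S_T=\E[S_T\mid\tilde\cF_T].
\]
By \eqref{eq:lottery} and martingale representation, on each interval the increments of $\tilde S$ are given by a stochastic integral against $\beta$ alone. Its left limit at $s_{j+1}$ is $S_{s_j}$.

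We claim that the jumps of $\tilde S$ are nonpositive. Let $\mathcal G_j$ be generated by $\cF_{s_{j-1}}$ and $W_{\cdot\wedge s_j}$. Every element of $L^2(\mathcal G_j)$ is the sum of an $\cF_{s_{j-1}}$-measurable variable and a stochastic integral against $W$ over $[s_{j-1},s_j]$. As $M$ is orthogonal to $W$, we get $\E[M_{s_j}-M_{s_{j-1}}\mid\mathcal G_j]=0$. Hence $\E[S_{s_j}\mid\mathcal G_j]\le S_{s_{j-1}}$. By \eqref{eq:lottery} and the tower property,
\[
\tilde S_{s_j}=\E[S_{s_j}\mid X_0,W_{\cdot\wedge s_j},\gamma_{<j},\eta_{<j}]\le S_{s_{j-1}}=\tilde S_{s_j-},
\]
which proves the claim. Consequently,
\[
\tilde S_t=y(X_0)+\int_0^tz_s\cdot\mathrm d\beta_s-\tilde K_t ,
\]
where $y(X_0)=\E[Y_0\mid X_0]\le w(0,X_0)$, $z$ is square integrable, and $\tilde K$ is nondecreasing with $\tilde K_0=0$. The account of the contract $(y,p,z)$ is $U=\tilde S+\tilde K-\bar\Theta$.

By (S3), $S_{s_j}\le\bar\Theta_t+w(t,\bar X_t)+e$ for $t\in[s_j,s_{j+1})\cap[0,T]$, and $S_T\ge\bar\Theta_T+G(\bar X_T,\bar\mu_T)-e$. Condition these on $\tilde\cF_t$ and $\tilde\cF_T$ respectively, and put $e^*=\sup_t\E[e\mid\tilde\cF_t]$. We obtain
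\[
U_t-w(t,\bar X_t)\le\tilde K_T+e^*\quad\text{for all }t,\qquad U_T-G(\bar X_T,\bar\mu_T)\ge\tilde K_T-e^* .
\]
So the defect is at most $2\E e^*\le4\|e\|_{L^2}$.
\end{proof}

\subsection{Punishments}

The next lemma shows that the population can impose the costs $\bar F$ and $\bar G$ on any one player. It is the only place where (A5) is used.

\begin{lemma}\label{lem:punish}
Let $s<T$ and $\delta,C_0>0$. For all large $N$ and each $i$, the players $j\ne i$ have strategies on $[s,T]$, bounded independently of $N$, with the following property. Suppose that the states at time $s$ are $\cF^N_s$-measurable with $\E\|X^j_s\|^2\le C_0$ for all $j$, and that player $i$ uses any $(\cF^N_t)$-control with $\E\int_s^T|\alpha_t|^2\dd t\le C_0$. Then
\begin{equation}\label{eq:gap}
\E\Big[\int_s^T\big(\bar F(X^i_t)-F(X^i_t,\mu^N_t)\big)\dd t+\bar G(X^i_T)-G(X^i_T,\mu^N_T)\Big]\le\delta .
\end{equation}
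\end{lemma}

\begin{proof}
Let $\eta>0$. By \eqref{eq:E1} there is $R$ with $\PP(\sup_{t\ge s}\|X^i_t\|>R)\le\eta$. The ball of radius $R$ is compact in $H_{-1}$, and empirical measures of points of $H$ are dense in $\cP_1(H_{-1})$. So there are Borel maps $y_1,\dots,y_\nu:H\to H$ with finite range such that
\[
F\Big(x,\frac1\nu\sum_{l=1}^\nu\delta_{y_l(x)}\Big)\ge\bar F(x)-\eta\qquad\text{for }\|x\|\le R .
\]
Choose such maps for $G$ as well. Divide $[s,T]$ into steps of length $\ell\le1$, with left endpoints $r_k$. On step $k$, the target of player $j$ is $y^j_k=y_l(X^i_{r_k})$, where $l\equiv j\pmod\nu$. On the last step we use the maps for $G$.

Suppose first that at time $r_k$ each state $X^j$, $j\ne i$, could jump by $\Pi(y^j_k-X^j_{r_k})$, and that it is uncontrolled between these times. As $\Pi$ is an orthogonal projection, each jump increases $\|X^j\|^2$ by at most a constant $C_\eta$. By dissipativity, $\E\|X^j_t\|^2\le C_\eta/\ell$. Then \eqref{eq:E2} gives, for $t$ in step $k$,
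\[
\E\|\Pi X^j_t-\Pi y^j_k\|_{-1}+\E\|X^i_t-X^i_{r_k}\|_{-1}\le C_\eta\sqrt\ell .
\]
By (A3) and (A5), the left side of \eqref{eq:gap} is at most $C\eta+C_\eta(\sqrt\ell+1/N)$. Fix $\eta$ and then $\ell$ so that this is less than $\delta/2$ for large $N$.

We now replace the jump at $r_k$ by the bounded control
\[
t\mapsto\Gamma^*e^{(r_k+\lambda-t)A^*}(Q_\lambda+\vartheta)^{-1}\Pi(y^j_k-X^j_{r_k})\one_{\{\|X^j_{r_k}\|\le R'\}},\qquad t\in[r_k,r_k+\lambda),
\]
where $0<\lambda<\ell$ and $\vartheta,R'>0$. On $\{\|X^j_{r_k}\|\le R'\}$, its contribution to the mild solution at time $r_k+\lambda$ is $Q_\lambda(Q_\lambda+\vartheta)^{-1}\Pi(y^j_k-X^j_{r_k})$. Since $Q_\lambda(Q_\lambda+\vartheta)^{-1}$ is a contraction and $b$ is bounded, $\E\|X^j_t\|^2$ is bounded outside the intervals $(r_k,r_k+\lambda)$, independently of $\lambda,\vartheta,R'$ and $N$.

As $\vartheta\to0$, the self-adjoint operators $I-Q_\lambda(Q_\lambda+\vartheta)^{-1}$ converge strongly to the orthogonal projection onto $\ker Q_\lambda$. This projection annihilates $\Pi H$ by (A5). Because $B^{1/2}$ is compact,
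\[
B^{1/2}\big(I-Q_\lambda(Q_\lambda+\vartheta)^{-1}\big)\Pi\to0\quad\text{in operator norm}.
\]
Also $\|e^{\lambda A}x-x\|_{-1}\le C\lambda\|x\|$. Take $\lambda$ small, then $\vartheta$ small and $R'$ large. By \eqref{eq:E3} and induction on $k$, outside the intervals $[r_k,r_k+\lambda)$ the states are as close as we wish in $L^1(\Omega;H_{-1})$ to those of the jump system, uniformly in $j$, $N$ and $\alpha$. These intervals contribute at most $C\lambda/\ell$ to \eqref{eq:gap}.
\end{proof}

\subsection{The Characterization}

We are ready for the main result of the paper.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass} hold. For $\mathbf P\in\cP(\cS)$ and $c\in\R$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Along some sequence $N\to\infty$ there are $\varepsilon_N$-Nash equilibria with $\varepsilon_N\to0$, $\cL(\mu^N)\to\mathbf P$ and $\frac1N\sum_iJ^i\to c$.
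\item The pair $(\mathbf P,c)$ is sustainable.
\item For every $N$ there is an $\varepsilon_N$-Nash equilibrium such that $\varepsilon_N\to0$, $\cL(\mu^N)\to\mathbf P$ and $\max_i|J^i-c|\to0$.
\end{enumerate}
The equilibria in (iii) can be chosen to be $\varepsilon_N$-Nash against deviations to arbitrary $(\cF^N_t)$-controls.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{th:nec}. Assume (ii). Fix $\delta>0$ and an elementary contract $(y,p,z)$ given by Lemma \ref{lem:contract}.

\textbf{Step 1: The strategies.} Let $h=T/n$ and $t_k=kh$. The integer $n\ge3$ will be chosen in Step 2, independently of $N$. Let $N\geq 2$ be so large that $\lambda:=N^{-2}<h/2$. The \emph{payment windows} are $I_k=[t_k,t_k+\lambda)$ for $1\le k<n$, and $I$ denotes their union. Since $\sigma\ne0$ and \eqref{eq:douglas} holds, we can choose $q\in H$ and $r=r_N\in H$ with
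\[
|\sigma^*q|=1,\qquad|\Gamma^*r|=1,\qquad|\sigma^*r|\le N^{-2}.
\]

We define a \emph{prescribed control} $\hat\alpha^j$ for every player, recursively in time, as a functional of the observed states. With $O^j$ as in \eqref{eq:obs} and indices taken modulo $N$, put
\[
\xi^j_t=O^j_t-\int_0^t\Gamma\hat\alpha^j_s\dd s,\qquad\hat\beta^j_t=\Big(\frac1{\sqrt N}\sum_{l=1}^N\langle q,\xi^l_t\rangle,\ \langle q,\xi^{j+1}_t\rangle\Big).
\]
If player $j$ follows the prescription, then $\xi^j=\sigma W^j$. Let $p^j,z^j$ be the processes of the contract with $(X_0,\sigma W,\beta)$ replaced by $(X^j_0,\xi^j,\hat\beta^j)$, and let $a^j=-\Gamma^*p^j$. The account of player $j$ is
\[
U^j_t=y(X^j_0)-\int_0^t\Big(\tfrac12|a^j_s|^2+F(X^j_s,\mu^N_s)\Big)\dd s+\int_0^t\langle p^j_s,\mathrm d\xi^j_s\rangle+\int_0^tz^j_s\cdot\mathrm d\hat\beta^j_s ,
\]
where the last two integrals are finite sums. The cumulative fines are
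\begin{align*}
R^j_k&=\max_{0\le l\le k}\big(U^j_{t_l}-w(t_l,X^j_{t_l})\big)^+,\qquad0\le k\le n-2,\\
R^j_{n-1}&=\max\big\{R^j_{n-2},\ U^j_{t_{n-1}}-G(X^j_{t_{n-1}},\mu^N_{t_{n-1}})\big\}.
\end{align*}
Note that $R^j_0=0$. With $\theta^j_k=(R^j_k-R^j_{k-1})\wedge N$, the prescription is
\[
\hat\alpha^j=a^j\ \text{ outside }I,\qquad\hat\alpha^j=\sqrt{2\theta^j_k/\lambda}\;\Gamma^*r\ \text{ on }I_k .
\]
Following it on $I_k$ costs exactly $\theta^j_k$, whereas
\begin{equation}\label{eq:burst}
\int_I|\hat\alpha^j_t|\dd t\le n\sqrt{2/N}.
\end{equation}

Player $j$ \emph{fails test $k$} if $\lambda^{-1/2}\langle r,\xi^j_{t_k+\lambda}-\xi^j_{t_k}\rangle<-1/N$. All players follow their prescriptions as long as no test has been failed. If test $k$ is the first one failed by somebody, they continue until $t_k+h/2$. From then on, the failing player of smallest index uses the control zero, and the others punish this player as in Lemma \ref{lem:punish}. We apply that lemma with $\delta/n$ in place of $\delta$ and with the constant $C_0$ of Step 2. These rules are strategies in the sense of Definition \ref{def:nash}.

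For a player who follows the prescription, the test statistic is
\[
\chi^j_k=\lambda^{-1/2}\langle\sigma^*r,W^j_{t_k+\lambda}-W^j_{t_k}\rangle ,
\]
a centered Gaussian variable of variance at most $N^{-4}$. By Chebyshev's inequality, the event $\mathcal N$ that $\chi^j_k<-1/N$ for some $j$ and $k$ satisfies $\PP(\mathcal N)\le n/N$.

\textbf{Step 2: The system without tests.} Fix $i$. Consider the system in which the tests are ignored and all $j\ne i$ follow their prescriptions. Player $i$ either does the same or uses a given control process $\alpha$ with $\E\int_0^T|\alpha_t|^2\dd t\le4\kappa$. In the first case we write $\alpha=\hat\alpha^i$. Below, $o(1)$ denotes quantities that tend to zero in $L^1$ as $N\to\infty$, for fixed $n$, uniformly in $i$ and $\alpha$.

We have $\mathrm d\xi^i=\Gamma(\alpha-\hat\alpha^i)\dd t+\sigma\dd W^i$, and $\xi^j=\sigma W^j$ for $j\ne i$. Writing $z^{i,0}$ for the first component of $z^i$, we get
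\begin{equation}\label{eq:dU}
\mathrm dU^i=-\Big(\tfrac12|a^i|^2+F(X^i,\mu^N)+\langle a^i,\alpha-\hat\alpha^i\rangle\Big)\dd t+\frac{z^{i,0}}{\sqrt N}\langle\Gamma^*q,\alpha-\hat\alpha^i\rangle\dd t+\mathrm d\mathcal M .
\end{equation}
Here $\mathcal M$ is a continuous martingale with $\mathrm d\langle\mathcal M\rangle\le C\dd t$, and $C$ depends only on the contract and the data.

By \eqref{eq:E1}, \eqref{eq:burst} and \eqref{eq:dU}, there is $C_0\ge4\kappa$, independent of $n$, which for large $N$ bounds the second moments of $\sup_t\|X^j_t\|$, for all $j$, and of $\sup_t|U^i_t|$. Let $\operatorname{osc}$ be the sum of the largest oscillations, over time intervals of length $2h$, of the three processes
\[
U^i_t,\qquad w(t,X^i_t),\qquad G(X^i_t,\mu^N_t).
\]
By \eqref{eq:E2}, \eqref{eq:wreg}, \eqref{eq:burst}, \eqref{eq:dU} and Kolmogorov's continuity estimate, $\E[\operatorname{osc}]\le Ch^{1/4}+o(1)$, with $C$ independent of $n$. We fix $n$ so that
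\begin{equation}\label{eq:osc}
\E[\operatorname{osc}]\le\delta+o(1).
\end{equation}

\textbf{Step 3: A lower bound for all deviations.} Let player $i$ use any control $\alpha$ against the strategies of Step 1, at cost $J$. We claim that
\begin{equation}\label{eq:lower}
J\ge c-2\delta-o(1).
\end{equation}
If $\E\int_0^T|\alpha_t|^2\dd t>4\kappa$, then $J>\kappa\ge c$. Otherwise, run the system of Step 2 with the same process $\alpha$. This does not change $X^i$. In the rest of this step, $U^i$, $R^i_k$ and $\mu^N$ refer to that system.

Let $k^*$ be the first test failed by player $i$, and let $\tau=t_{k^*}+h/2$. If there is none, put $k^*=n$ and $\tau=T$. Then $\tau$ is a stopping time. Outside $\mathcal N$, the actual game agrees with the system without tests up to $\tau$, and if $\tau<T$, player $i$ is punished from $\tau$ on. Since $F$ and $G$ are bounded, we may ignore $\mathcal N$ at the price of an error $o(1)$.

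For each possible value $s<T$ of $\tau$, apply Lemma \ref{lem:punish} to the system in which the punishment starts at $s$ unconditionally. The random variable in \eqref{eq:gap} is nonnegative, so the bound $\delta/n$ persists on $\{\tau=s\}$. Moreover, conditioning on $\cF^N_s$ and on the noises of the other players turns $\alpha$ into a control admissible in \eqref{eq:w}. So the conditional cost after $s$, computed with $\bar F$ and $\bar G$, is at least $w(s,X^i_s)$. Summing over $s$, we find
\begin{equation}\label{eq:low1}
J\ge\E\Big[\int_0^\tau\Big(\tfrac12|\alpha_t|^2+F(X^i_t,\mu^N_t)\Big)\dd t+\Psi\Big]-\delta-o(1),
\end{equation}
where $\Psi=w(\tau,X^i_\tau)$ if $\tau<T$, and $\Psi=G(X^i_T,\mu^N_T)$ if $\tau=T$.

The statistic of test $k$ for player $i$ equals
\[
\lambda^{-1/2}\int_{I_k}\langle\Gamma^*r,\alpha_t\rangle\dd t-\sqrt{2\theta^i_k}+\chi^i_k .
\]
If the test is passed, the Cauchy--Schwarz inequality gives $\|\alpha\|_{L^2(I_k)}\ge(2\theta^i_k)^{1/2}-1/N-|\chi^i_k|$. Therefore
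\[
\frac12\int_{I_k}|\alpha_t|^2\dd t\ge\theta^i_k-\sqrt{2N}\Big(\frac1N+|\chi^i_k|\Big)=\theta^i_k-o(1).
\]
As $R^i_{n-1}$ is bounded in $L^2$, the truncation at $N$ in the definition of $\theta^i_k$ contributes only $o(1)$. Summing over $k<k^*$ and using the definition of the fines, we obtain
\begin{equation}\label{eq:low2}
\frac12\int_{I\cap[0,\tau]}|\alpha_t|^2\dd t\ge R^i_{k^*-1}-o(1)\ge U^i_\tau-\Psi-\operatorname{osc}-o(1).
\end{equation}

Outside $I$ we have $\hat\alpha^i=a^i$ and
\[
\tfrac12|\alpha|^2-\tfrac12|a^i|^2-\langle a^i,\alpha-a^i\rangle=\tfrac12|\alpha-a^i|^2\ge0 .
\]
On $I$, the drift in \eqref{eq:dU} integrates to at most $C\int_I(1+|\alpha|+|\hat\alpha^i|)\dd t=o(1)$ in absolute value. The term with $N^{-1/2}$ also integrates to $o(1)$. Optional stopping in \eqref{eq:dU} thus yields
\begin{equation}\label{eq:low3}
\E\Big[U^i_\tau+\int_0^\tau\Big(\tfrac12|\alpha_t|^2\one_{\{t\notin I\}}+F(X^i_t,\mu^N_t)\Big)\dd t\Big]\ge\E y(X^i_0)-o(1)=c-o(1).
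\end{equation}
Combining \eqref{eq:low1}, \eqref{eq:low2}, \eqref{eq:low3} and \eqref{eq:osc} proves \eqref{eq:lower}.

\textbf{Step 4: The outcome when nobody deviates.} Outside $\mathcal N$, the game now coincides with the system without tests. The punishing controls are bounded independently of $N$, so $\mathcal N$ adds at most $o(1)$ to any cost. We may therefore work in the system without tests, where $\xi^j=\sigma W^j$ for all $j$.

Let $\beta^0=N^{-1/2}\sum_l\langle\sigma^*q,W^l\rangle$. Take an independent real Brownian motion $\beta'$ and set
\[
\tilde W^j=W^j+N^{-1/2}(\beta'-\beta^0)\,\sigma^*q .
\]
This resamples the component of $(W^1,\dots,W^N)$ along one unit vector of $\Xi^N$. Hence the $\tilde W^j$ are independent Wiener processes, independent of $\beta^0$. The inputs
\[
\big(X^j_0,\ \sigma\tilde W^j,\ (\beta^0,\langle q,\sigma\tilde W^{j+1}\rangle)\big)
\]
have the law of $(X_0,\sigma W,\beta)$. They differ from $(X^j_0,\xi^j,\hat\beta^j)$ by $O(N^{-1/2})$ in $L^2$, uniformly in time.

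Let $\bar X^j$ and $\bar U^j$ be the state and the account \eqref{eq:account} of the contract with these inputs. Since the contract is elementary, \eqref{eq:E3} and \eqref{eq:burst} give $\sup_t\|X^j_t-\bar X^j_t\|_{-1}=o(1)$. Given $\beta^0$, the $\bar X^j$ with $j<N$ even are independent and identically distributed, with flow of laws $\bar\mu$. The same holds for $j<N$ odd. The law of large numbers in $\cP_1(C([0,T];H_{-1}))$ yields
\begin{equation}\label{eq:LLN}
\rho(\mu^N,\bar\mu)\to0\quad\text{in probability}.
\end{equation}
Consequently $\sup_t|U^j_t-\bar U^j_t|=o(1)$.

The payment windows cost player $i$ at most $R^i_{n-1}$. With $G^i=G(X^i_T,\mu^N_T)$, we have
\[
R^i_{n-1}\le U^i_T-G^i+\Big(\sup_t\big(U^i_t-w(t,X^i_t)\big)^+-U^i_T+G^i\Big)^++\operatorname{osc}.
\]
The expectation of the positive part converges to the defect \eqref{eq:defect}. By \eqref{eq:dU} with $\alpha=\hat\alpha^i$,
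\[
\E\Big[U^i_T+\int_0^T\Big(\tfrac12|a^i_t|^2+F(X^i_t,\mu^N_t)\Big)\dd t\Big]=c .
\]
Hence $J^i\le c+2\delta+o(1)$.

Together with \eqref{eq:lower} and \eqref{eq:LLN}, this shows the following for all sufficiently large $N$. The profile is a $5\delta$-Nash equilibrium, $\max_i|J^i-c|\le3\delta$, and $\cL(\mu^N)$ is within $2\delta$ of $\mathbf P$. Letting $\delta=\delta_N$ tend to zero slowly enough proves (iii).
\end{proof}

\section{Examples}\label{sec:ex}

We now locate the solutions of the MFG system among the limits. A flow $m$ is an \emph{MFG equilibrium} for costs $(F',G')$ if $m_t=\cL(X_t)$ for a control that minimizes
\[
\E\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+F'(X_t,m_t)\Big)\dd t+G'(X_T,m_T)\Big]
\]
among all controls on all filtered spaces, with $X_0\sim m_0$. The minimum is called its cost. This is the control formulation of \eqref{HJB}--\eqref{FP}; compare \cite[Section 6]{SW}.

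\begin{proposition}\label{prop:sandwich}
Let Assumption \ref{ass} hold. The set of sustainable pairs is not empty. Moreover, let $F',G'$ be Borel functions with $F\le F'\le\bar F$ and $G\le G'\le\bar G$, and let $m$ be an MFG equilibrium for $(F',G')$ with cost $c'$. Then $c'\le\bar c$, and $(\delta_m,c)$ is sustainable for the original game whenever $c\in[c',\bar c]$.
\end{proposition}

\begin{proof}
In the game with costs $(\bar F,\bar G)$ the players do not interact, so nearly optimal controls form approximate equilibria. By Theorem \ref{th:nec}, that game has a sustainable pair. It has the same obstacle $w$ as the original game. Adding $\int_0^t(\bar F-F)\dd s$ to $K$ shows that the pair is sustainable for $(F,G)$.

For the second claim, let $Y_t$ be the conditional remaining cost of the optimal control, computed with $(F',G')$. The switching argument of Lemma \ref{lem:IR} and optimality give $Y_t\le w(t,X_t)$. So $Y$ is bounded, and by the energy inequality the total cost has moments of all orders. The argument of Lemma \ref{lem:IC}, with $\varepsilon=0$, without stopping, and with $\eta\to0$, gives \eqref{eq:IClim}. Hence $(Z,\alpha)\in\cI$. Now (S1)--(S3) hold with trivial $\cF^0_T$ and $K_t=\int_0^t(F'-F)(X_s,m_s)\dd s$.
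\end{proof}

In particular, every MFG equilibrium of the original game is a limit. Its cost is the only limiting cost only if it already equals the worst-case cost $\bar c$. The limiting flows need not be MFG equilibria either.

\begin{example}[Crowd aversion]
Let $\Gamma=I$, $b=0$ and $m_0=\delta_0$, and let $\sigma\ne0$ not be onto. Take
\[
F(x,\mu)=G(x,\mu)=\int\exp\big(-\tfrac12\|x-y\|_{-1}^2\big)\,\mu(\mathrm dy).
\]
These couplings are smooth, and they are Lasry--Lions monotone because the kernel is positive definite. Here $\bar F=\bar G=1$, and the zero control is optimal for $(\bar F,\bar G)$. By Proposition \ref{prop:sandwich} and Theorem \ref{th:main}, the flow $m$ of the uncontrolled process is a limit of approximate Nash equilibria.

However, $m$ is not an MFG equilibrium for $(F,G)$. The measure $m_T\neq\delta_0$ is a centered Gaussian on $H_{-1}$, with covariance $\Sigma$ say. So $f=G(\cdot,m_T)$ is a positive multiple of $\exp(-\frac12\langle(I+\Sigma)^{-1}x,x\rangle_{-1})$, and $\langle Df(x),x\rangle<0$ for $x\ne0$. Using the control $\eta X_{T-s}$ on $[T-s,T]$ changes the cost by
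\[
s\Big(\tfrac12\eta^2\E\|X_T\|^2+\eta\,\E\langle Df(X_T),X_T\rangle\Big)+o(s),
\]
which is negative for small $\eta>0$ and then small $s$. Thus the zero control is not optimal against $m$. Any other control with flow $m$ costs at least as much.
\end{example}

\section{Application to the Provision of a Public Good}\label{sec:app}

We close with a game in which the characterization can be made explicit. Let $H=\Lambda=\R^2$, $\Xi=\R$, $A=0$, $b=0$, $\Gamma=I$ and $m_0=\delta_0$. Let $\sigma g=(\varsigma g,0)$ with $\varsigma>0$. The first coordinate of a state is the player's contribution to a common project, and is subject to noise. The second coordinate has no noise and does not enter $F$ or $G$. We take
\[
F=0,\qquad G(x,\mu)=-\phi\Big(\int y_1\,\mu(\mathrm dy)\Big),
\]
where the benefit $\phi\ge0$ is bounded and Lipschitz with $\phi(0)=0$. Then $w=0$. In the mean field game nobody contributes. A mean contribution $d>0$ can be produced at cost $d^2/(2T)$, so a folk theorem would predict that it can be sustained as soon as $\phi(d)\ge d^2/(2T)$.

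To state the correct threshold, let $\psi$ be the maximal positive solution of
\begin{equation}\label{eq:ode}
\varsigma^2\psi''+\psi'=-\frac1\psi,\qquad\psi(0)=\frac d{\sqrt T},\qquad\psi'(0)=0 .
\end{equation}
The equation gives $\psi'<0$ to the right of $0$. Differentiating it gives $\varsigma^2\psi'''+\psi''\le0$, and since $\psi''(0)<0$, we get $\psi''<0$. So $\psi$ reaches zero at a finite point $\Delta(d)$. Integrating $\psi\psi'=-1-\varsigma^2\psi\psi''>-1$ shows that
\[
\Delta(d)>\frac{d^2}{2T}.
\]

\begin{proposition}
Let $d>0$. There is a deterministic flow $m$ with $\int y_1\,m_T(\mathrm dy)=d$ which is a limit of $\varepsilon_N$-Nash equilibria, $\varepsilon_N\to0$, if and only if $\phi(d)\ge\Delta(d)$. In that case $m$ can be chosen so that all the costs converge to $\Delta(d)-\phi(d)$.
\end{proposition}

\begin{proof}
We use Theorem \ref{th:main}. For $D=-Y$, the conditions on $Y$ in (S2) and (S3) read
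\begin{equation}\label{eq:D}
\mathrm dD=\tfrac12|\alpha|^2\dd t+\varsigma\alpha_1\dd W-\mathrm dM+\mathrm dK,\qquad D\ge0,\qquad D_T\le\phi(d),
\end{equation}
and we need $\E\int_0^T\alpha_1\dd t=d$. By \eqref{eq:ode}, for every $a\in\R$,
\begin{equation}\label{eq:ver}
a-\frac{\psi}{2\sqrt{T-t}}+\frac{a^2}2\sqrt{T-t}\,(\psi'+\varsigma^2\psi'')=-\frac{\sqrt{T-t}}{2\psi}\Big(a-\frac\psi{\sqrt{T-t}}\Big)^2 .
\end{equation}

Suppose that these conditions hold and that $\phi(d)+\eta<\Delta(d)$ for some $\eta>0$. As $D$ is a submartingale, $0\le D\le\phi(d)$. The function $\psi$ is decreasing and concave, so in It\^o's formula the contributions of $\alpha_2$, of $K$, of the quadratic variation of $M$ and of the jumps are nonpositive. By \eqref{eq:ver},
\[
\sqrt{T-t}\,\psi(D_t+\eta)+\int_0^t\alpha_1\dd s
\]
is a supermartingale. Thus $d\le\sqrt T\psi(\eta)<d$, a contradiction.

Conversely, let $\phi(d)\ge\Delta(d)$. Take $M=0$ and $\alpha=(\psi(D_t)/\sqrt{T-t},0)$. Solve the equation in \eqref{eq:D} from $D_0=0$, with $K$ the reflection term at $0$. If $D$ reaches $\Delta(d)$, keep it there and set $\alpha=0$. Before that the coefficients are locally Lipschitz, so $D$ is well defined on $[0,T)$. It is a bounded submartingale, so it extends continuously to $T$, and $\E\int_0^T|\alpha|^2\dd t\le2\Delta(d)$.

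By \eqref{eq:ver} and $\psi'(0)=0$, the process $\sqrt{T-t}\,\psi(D_t)+\int_0^t\alpha_1\dd s$ is a martingale. Hence $\E\int_0^T\alpha_1\dd t=\sqrt T\psi(0)=d$. Finally, $Y=\Delta(d)-\phi(d)-D$ satisfies (S2) and (S3) with $c=Y_0=\Delta(d)-\phi(d)$.
\end{proof}

If $\phi(d)>\Delta(d)$, all players are therefore strictly better off in these equilibria than in the MFG equilibrium. If $d^2/(2T)\le\phi(d)<\Delta(d)$, the contribution $d$ is feasible and individually rational, but no deterministic limit produces it.

\end{document}
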